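\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{Lemma}[proposition]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\overline{\mathbb{H}}}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\epf}{\qed\medskip}

\begin{document}

\title{A short proof of the phase transitions of SLE\\ driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guan and Winkel determined when a given point of the closed upper half plane is swallowed by the Loewner evolution driven by $\sqrt{\kappa}B+\theta^{1/\alpha}S$, where $B$ is Brownian motion and $S$ is symmetric $\alpha$-stable. The answer changes at $\kappa=4$ and at $\alpha=1$. We give a short proof of their theorem by applying Dynkin's formula to three explicit functions. For $\kappa\le4$ we use two smoothings of $\ln|x|$. For $\kappa>4$ we extend a Fourier integral of Rushkin, Oikonomou, Kadanoff and Gruzberg from the real line to a function on the half plane that is exactly harmonic for the flow. This also gives two-sided bounds on the swallowing probability, which coincide on the real line.\\[12pt]
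\emph{AMS subject classifications: 60J67, 60G51, 60G52, 60J45.}
\end{abstract}

\section{Introduction}

A \emph{Loewner evolution} turns a real c\`adl\`ag function $U$ with $U_0=0$ into a growing family of compact subsets of the closure $\cH$ of the upper half plane $\bH$. One solves
\begin{equation}\label{leq}
\partial_tg_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,\qquad z=x+iy\in\cH,
\end{equation}
where $\partial_t$ is the right derivative. The \emph{swallowing time} $\zeta(z)$ is the supremum of those $t$ for which the solution exists on $[0,t]$ with $\inf_{s\le t}|g_s(z)-U_s|>0$, and $\zeta(0)=0$. The \emph{cluster} at time $t$ is $K_t=\{z\in\cH:\zeta(z)\le t\}$.

Schramm's $SLE_\kappa$ \cite{Sch} is the case $U=\sqrt\kappa B$ for a standard Brownian motion $B$. Rushkin et al.\ \cite{ROKG} added an independent symmetric $\alpha$-stable process $S$ and considered
\begin{equation}\label{driver}
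U_t=\sqrt\kappa B_t+\theta^{1/\alpha}S_t,\qquad \kappa\ge0,\quad\theta\ge0,\quad0<\alpha<2.
\end{equation}
For points of the real line they found two phase transitions. Swallowing becomes possible as $\kappa$ passes $4$, and it then becomes certain as $\alpha$ reaches $1$. Guan and Winkel proved this, and extended it to $\cH$.

\begin{theorem}[{\cite[Theorem 1.1]{GW}}]\label{thm1}
Let $U$ be as in \eqref{driver} and let $z\in\cH\setminus\{0\}$.
\begin{enumerate}
\item[\rm(i)] If $0\le\kappa\le4$ and $U\not\equiv0$, then $\bP(\zeta(z)=\infty)=1$.
\item[\rm(ii)] If $\kappa>4$ and $1\le\alpha<2$, then $\bP(\zeta(z)<\infty)=1$.
\item[\rm(iii)] If $\kappa>4$, $0<\alpha<1$ and $\theta>0$, then $0<\bP(\zeta(z)<\infty)<1$, and $\bP(\zeta(z)<\infty)\to1$ as $z\to0$ in $\cH\setminus\{0\}$.
\end{enumerate}
\end{theorem}

The condition $\theta>0$ in (iii) is implicit in \cite{GW}. It is needed, since for $\theta=0$ the index $\alpha$ plays no role and (ii) applies.

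The proof in \cite{GW} is the only earlier one that we know of. It estimates exit distributions and settles the real line first. For interior points it then uses three different arguments. When $\kappa<4$, an iteration over dyadic heights shows that the flow enters a thin region along the real axis. When $\kappa=4$, a perturbed logarithm is used. When $\kappa>4$, an infinite sequence of returns to the imaginary axis is controlled one return at a time.

Our purpose is to give a proof without exit distributions or iterations, and without a separate analysis of the real line. In each of the ranges $0<\kappa\le4$, $\kappa>4$ and $\kappa=0$ we write down one function on $\bH$ and compute the action of the generator on it. Real starting points are then covered by Fatou's lemma. No result of \cite{GW} is used.

For $\kappa>4$ the method gives more. Put $\gamma=4/(\kappa(2-\alpha))$ and
\begin{equation}\label{phi}
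\phi(\la)=\la^{-\alpha}\Big(\theta+\frac\kappa2\la^{2-\alpha}\Big)^{\gamma-1},\qquad
u(z)=\int_0^\infty\big(1-e^{-\la y}\cos\la x\big)\phi(\la)\,d\la,
\end{equation}
and let $I=\int_0^\infty\phi(\la)\,d\la\in(0,\infty]$.

\begin{theorem}\label{thm2}
Let $\kappa>4$ and $z=x+iy\in\cH\setminus\{0\}$. If $\alpha\ge1$ or $\theta=0$, then $I=\infty$ and $\zeta(z)<\infty$ a.s. Otherwise $I<\infty$ and
\begin{equation}\label{bounds}
\frac{u(z)}{I}\le\bP(\zeta(z)=\infty)\le\frac{u(z)+\theta^\gamma y/2}{I}.
\end{equation}
\end{theorem}

The function $\phi$ is due to Rushkin et al.\ \cite[equation (37)]{ROKG}. They obtained it by a formal Fourier transform of the equation for harmonic functions on the real line, and the case $y=0$ of \eqref{bounds} confirms their prediction. Integrands of the same shape describe hitting times of branching processes with immigration \cite{DFM}. What we add is that the Poisson extension $u$ becomes harmonic for the planar flow after the linear correction $\theta^\gamma y/2$. For $\theta=0$ it is a multiple of $\re(-iz)^{1-4/\kappa}$, which gives the local martingale used for $SLE_\kappa$ by Rohde and Schramm \cite[Section 6]{RS}.

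The general strategy of applying Dynkin's formula to test functions is that of \cite{ROKG,GW}, and the device of adding a power to a logarithm is used in \cite{GW} at $\kappa=4$. We have not found the identities \eqref{square}, \eqref{Au} and \eqref{heat}, which replace the remaining arguments, in the literature.

We also recover the result of \cite{GW} on the area of the cluster. Its first part is an input to the study of the trace by Chen and Rohde \cite{CR}; see \cite{PS} for traces under more general L\'evy drivers. Let $m$ be planar Lebesgue measure, $K=\bigcup_{t\ge0}K_t$ and $H_R=\{z\in\bH:|z|\le R\}$.

\begin{corollary}[{\cite[Theorem 1.3]{GW}}]\label{cor}
In the three cases of Theorem \ref{thm1} we have, almost surely,
\begin{enumerate}
\item[\rm(i)] $m(K)=0$;
\item[\rm(ii)] $m(\bH\setminus K)=0$;
\item[\rm(iii)] $m(K\cap H_R)/m(H_R)$ tends to $1$ as $R\downarrow0$ and to $0$ as $R\uparrow\infty$.
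\end{enumerate}
\end{corollary}

We do not discuss the truncated drivers or the $\alpha$-SLE that are also studied in \cite{GW}.

The paper is organised as follows. Section 2 derives two criteria from Dynkin's formula. Section 3 constructs the three functions and proves Theorems \ref{thm1} and \ref{thm2}. Section 4 deduces Corollary \ref{cor}.

\section{Preliminaries}

Throughout, $U\not\equiv0$, and $C$ denotes a finite constant that may change from line to line.

\subsection{The fractional Laplacian of a cosine integral}

We normalise $S$ by $\bE e^{i\la S_t}=e^{-t|\la|^\alpha}$. Its L\'evy measure $\nu$ is the multiple of $|v|^{-1-\alpha}dv$ for which $\int_\bR(1-\cos\la v)\,\nu(dv)=|\la|^\alpha$; see \cite[Chapter VIII]{Ber}. For $f\in C^2(\bH)$ we write
\[
\Delta_x^{\alpha/2}f(z)=\frac12\int_\bR\big(f(z+v)+f(z-v)-2f(z)\big)\,\nu(dv).
\]
This is well defined, possibly infinite, if the positive or the negative part of $f$ is $O(1+|z|^p)$ for some $p<\alpha$. All our functions are of this kind. Since
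\[
\cos\la(x+v)+\cos\la(x-v)-2\cos\la x=-2(1-\cos\la v)\cos\la x,
\]
Fubini's theorem gives
\begin{equation}\label{fourier}
\Delta_x^{\alpha/2}\int_0^\infty\big(a(\la)-b(\la,y)\cos\la x\big)\,d\la=\int_0^\infty\la^\alpha b(\la,y)\cos\la x\,d\la,
\end{equation}
provided the integral on the left converges and $\int_0^\infty\la^\alpha|b(\la,y)|\,d\la<\infty$.

\subsection{The Bessel-type process and two criteria}

For $t<\zeta(z)$ let $h_t(z)=g_t(z)-U_t=X_t+iY_t$. We drop $z$ from the notation when it is fixed. The process $h$ is Markov and solves
\begin{equation}\label{sde}
dh_t=\frac{2\,dt}{h_t}-dU_t,\qquad h_0=z.
\end{equation}
Its jumps are horizontal, and $Y_t=y\exp(-\int_0^t2|h_s|^{-2}ds)$. Its generator is
\begin{equation}\label{gen}
Af=\frac{2}{|z|^2}\big(x\,\partial_xf-y\,\partial_yf\big)+\frac\kappa2\,\partial_x^2f+\theta\,\Delta_x^{\alpha/2}f,
\end{equation}
where the last term is omitted if $\theta=0$. A convex function lies above its tangents, so for convex $F\in C^2(\bR)$ we have
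\begin{equation}\label{convex}
A(F\circ f)\ge F'(f)\,Af+\frac\kappa2F''(f)\,(\partial_xf)^2.
\end{equation}

Since $2/h$ is Lipschitz away from $0$, Gronwall's inequality gives the following \emph{continuity of the flow}. If $t<\zeta(z)$, then this remains true, and $h_t(z)$ changes little, under a small change of $z$ and a uniformly small change of $U$ on $[0,t]$.

For $0<\va<|z|<R\le\infty$ let $\tau_{\va,R}=\inf\{t<\zeta:|h_t|\notin(\va,R)\}$, with $\inf\varnothing=\infty$.

\begin{Lemma}\label{paths}
Let $z\in\cH\setminus\{0\}$. Almost surely,
\begin{enumerate}
\item[\rm(1)] if $\zeta<\infty$, then $\sup_{t<\zeta}|h_t|<\infty$ and $\inf_{t<\zeta}|h_t|=0$;
\item[\rm(2)] if $\zeta=\infty$, then $\sup_{t\ge0}|h_t|=\infty$.
\end{enumerate}
\end{Lemma}

\pf (1) The drift in \eqref{sde} has modulus at most $2$ while $|h|\ge1$. Hence $|h_t|\le1+|z|+2\zeta+2\sup_{s\le\zeta}|U_s|$ for $t<\zeta$. If $h$ is also bounded away from $0$, then $h_{\zeta-}\ne0$ exists, and the solution could be continued unless $\Delta U_\zeta=h_{\zeta-}$. By the compensation formula, such a jump has probability at most $\theta\,\bE\int_0^\zeta\nu(\{h_{t-}\})\,dt=0$.

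(2) If $\theta>0$, the jumps $\Delta h_t=-\Delta U_t$ are unbounded on $[0,\infty)$. If $\theta=0$, then $h$ is continuous and $Ax^2\ge\kappa>0$, so It\^o's formula gives $\kappa\,\bE\tau_{\va,R}\le R^2$. On the event $\{\zeta=\infty,\ \sup_t|h_t|<R\}$ we have $\tau_{\va,R}\uparrow\infty$ as $\va\downarrow0$, so this event is null. \epf

The next lemma makes an assumption on $Af$ in the open half plane only, but its conclusion includes real starting points. We use the convention $0\cdot\infty=0$.

\begin{Lemma}\label{dynkin}
Let $f:\cH\to[0,\infty]$ be continuous, finite off $0$ and $C^2$ on $\bH$. Suppose that $Af\le C$ on $\bH$, where $C\ge0$. Then for all $z\in\cH\setminus\{0\}$ and all stopping times $\tau$ of the filtration of $U$,
\begin{equation}\label{dyn}
\bE\big[f(h_\tau(z));\,\tau<\zeta(z)\big]\le f(z)+C\,\bE\tau.
\end{equation}
\end{Lemma}

\pf Let $z\in\bH$ and $\rho_n=n\wedge\inf\{t:|h_t|\ge n\text{ or }Y_t\le1/n\}$. Then $\rho_n<\zeta$ and $\rho_n\uparrow\zeta$, and before time $\rho_n$ the process stays in a compact subset of $\bH$. For $w$ in this set, $\theta\int_{|v|>1}f(w+v)\,\nu(dv)$ is bounded, because $Af\le C$ and all other contributions to $Af$ are bounded there. So the local martingale in It\^o's formula for $f(h)$, stopped at $\rho_n$, is a martingale, and
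\[
\bE f(h_{\tau\wedge\rho_n})=f(z)+\bE\int_0^{\tau\wedge\rho_n}Af(h_t)\,dt\le f(z)+C\,\bE\tau.
\]
Fatou's lemma gives \eqref{dyn}.

For $z\in\bR\setminus\{0\}$, apply \eqref{dyn} at $z_n=z+i/n$ with the same $\tau$. On $\{\tau<\zeta(z)\}$, continuity of the flow gives $\tau<\zeta(z_n)$ for large $n$, and $h_\tau(z_n)\to h_\tau(z)$. Now use Fatou's lemma again. \epf

\begin{proposition}\label{crit}
Let $z\in\cH\setminus\{0\}$.
\begin{enumerate}
\item[\rm(1)] Let $f$ be as in Lemma \ref{dynkin} with $C=0$, and put $f(\infty)=\liminf_{|w|\to\infty}f(w)$. Then
\[
f(0)\,\bP(\zeta(z)<\infty)+f(\infty)\,\bP(\zeta(z)=\infty)\le f(z).
\]
\item[\rm(2)] Suppose there is a continuous $N:\cH\to[-\infty,\infty)$, finite off $0$ and $C^2$ on $\bH$, such that $N(0)=-\infty$, $N(w)\le C(1+|w|^p)$ for some $0<p<\alpha\wedge1$, and $AN$ is bounded below on $\bH$. Then $\zeta(z)=\infty$ a.s.
\end{enumerate}
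\end{proposition}

\pf (1) Let $\tau=\tau_{\va,R}$ with $R<\infty$. By Lemma \ref{paths}, $\tau<\zeta$ a.s., so $\bE f(h_\tau)\le f(z)$. On $\{\zeta<\infty\}$, once $R$ is large enough, we have $|h_\tau|\le\va$ for every $\va$. On $\{\zeta=\infty\}$, for each $R$, we have $|h_\tau|\ge R$ once $\va$ is small enough. Apply Fatou's lemma as $\va\downarrow0$, and again as $R\uparrow\infty$.

(2) Take $p<q<\alpha\wedge1$ and $W(w)=(1+|w|^2)^{q/2}$. The first term of $AW$ is at most $2q$, the derivative $\partial_x^2W$ is bounded, and $|W(w+v)-W(w)|\le|v|^q$. Thus $AW$ is bounded above. After adding a constant, $f=W-N$ is nonnegative and satisfies the assumptions of Lemma \ref{dynkin}. With $\tau=T\wedge\tau_{\va,\infty}$, Lemma \ref{paths}(1) and \eqref{dyn} give
\[
\bP(\zeta\le T)\inf_{|w|\le\va}f(w)\le f(z)+CT.
\]
The infimum tends to $\infty$ as $\va\downarrow0$, so $\bP(\zeta\le T)=0$ for every $T$. \epf

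\section{Test functions for the process driven by $U=\sqrt\kappa B+\theta^{1/\alpha}S$}

\subsection{The subcritical and critical phases $0<\kappa\le4$}

We measure the distance to $0$ in an elliptical norm. Its shape is chosen so that the drift and the Brownian term combine into a square.

\begin{proposition}\label{sub}
If $0<\kappa\le4$, then $\zeta(z)=\infty$ a.s.\ for all $z\in\cH\setminus\{0\}$.
\end{proposition}

\pf Let $c=\kappa/(8-\kappa)$ and write $\sqrt c\,y+ix=re^{i\vartheta}$, so that $r^2=x^2+cy^2$ and $|\vartheta|<\pi/2$ on $\bH$. The choice of $c$ gives $4r^2-\kappa|z|^2=(4-\kappa)(x^2-cy^2)$. The first two terms of $A\ln r$ therefore add up to
\begin{equation}\label{square}
\frac{2(x^2-cy^2)}{|z|^2r^2}-\frac{\kappa(x^2-cy^2)}{2r^4}
=\frac{(4-\kappa)(x^2-cy^2)^2}{2|z|^2r^4}\ge0.
\end{equation}
For the third term, apply \eqref{fourier} to Frullani's integral
\[
\ln r=\int_0^\infty\big(e^{-\la}-e^{-\la\sqrt c\,y}\cos\la x\big)\frac{d\la}\la
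\]
to get $\Delta_x^{\alpha/2}\ln r=\Gamma(\alpha)\re(\sqrt c\,y+ix)^{-\alpha}=\Gamma(\alpha)r^{-\alpha}\cos\alpha\vartheta$. Since $\cos\alpha\vartheta\ge\cos2\vartheta\ge-2\sin^2\vartheta$, we obtain
\[
A\ln r\ge-2\theta\Gamma(\alpha)\,r^{-\alpha}\sin^2\vartheta.
\]
Now take $0<p<\alpha\wedge(2-\alpha)$ and $N=\ln r+r^p$. Use \eqref{convex} with the increasing convex function $F(s)=s+e^{ps}$, noting that $\partial_x\ln r=r^{-1}\sin\vartheta$. This gives
\[
AN\ge\Big(\frac\kappa2p^2r^{p-2}-2\theta\Gamma(\alpha)\big(r^{-\alpha}+p\,r^{p-\alpha}\big)\Big)\sin^2\vartheta.
\]
The large bracket tends to $+\infty$ as $r\downarrow0$ because $p<2-\alpha$, and to $0$ as $r\uparrow\infty$ because $p<\alpha$. So $AN$ is bounded below. As $p<\alpha\wedge1$, Proposition \ref{crit}(2) applies. \epf

\subsection{The supercritical phase $\kappa>4$}

Recall $\gamma$, $\phi$, $u$ and $I$ from \eqref{phi}. Let $\psi(\la)=\frac\kappa2\la^2+\theta\la^\alpha$ be the characteristic exponent of $U$, and let $\Phi(\la)=(\theta+\frac\kappa2\la^{2-\alpha})^\gamma$. Then
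\begin{equation}\label{ode}
\psi\phi=\Phi,\qquad2\la\phi=\Phi',\qquad\Phi(0)=\theta^\gamma.
\end{equation}
At infinity $\phi$ is of order $\la^{4/\kappa-2}$, which is integrable because $\kappa>4$. At zero $\phi$ is of order $\la^{-\alpha}$ if $\theta>0$, and of order $\la^{4/\kappa-2}$ if $\theta=0$. Hence $\int_0^\infty(1\wedge\la)\phi(\la)\,d\la<\infty$, and $I<\infty$ exactly when $\theta>0$ and $\alpha<1$. The two phase transitions thus correspond to the two ends of the integral $I$.

\begin{Lemma}\label{harm}
Let $\kappa>4$. The function $u$ is finite and continuous on $\cH$ and smooth on $\bH$. It vanishes at $0$, is positive elsewhere, and tends to $I$ as $|z|\to\infty$. On $\bH$,
\begin{equation}\label{Au}
Au=\frac{\theta^\gamma y}{|z|^2}\ge0\qquad\mbox{and}\qquad A\Big(u+\frac{\theta^\gamma}2\,y\Big)=0.
\end{equation}
\end{Lemma}

\pf We have $u(z)=\int_0^\infty(1-\re e^{i\la z})\phi(\la)\,d\la$ and $0\le1-\re e^{i\la z}\le2\wedge\la|z|$. This gives finiteness, continuity and the claims on the sign of $u$.

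For $k\in L^1(0,\infty)$, the integral $\int_0^\infty e^{i\la z}k(\la)\,d\la$ tends to $0$ as $|z|\to\infty$ in $\cH$. This is clear for step functions, and follows in general by approximation. If $I<\infty$, take $k=\phi$ to get $u\to I$. If $I=\infty$, take $k=\phi1_{(\delta,\infty)}$ to get $\liminf u\ge\int_\delta^\infty\phi$, and let $\delta\downarrow0$.

For $y>0$, the factor $e^{-\la y}$ and \eqref{fourier} allow us to differentiate and to apply $A$ under the integral sign. Since $Ae^{i\la z}=(2i\la/z-\psi(\la))e^{i\la z}$, we find from \eqref{ode} that
\[
Au(z)=\re\int_0^\infty\Big(\Phi(\la)+\frac{\Phi'(\la)}{iz}\Big)e^{i\la z}\,d\la
=\re\Big[\frac{\Phi(\la)e^{i\la z}}{iz}\Big]_{\la=0}^{\la=\infty}=\frac{\theta^\gamma y}{|z|^2}.
\]
The second identity in \eqref{Au} follows because $Ay=-2y/|z|^2$. \epf

\noindent{\bf Proof of Theorem \ref{thm2}}\ \ Proposition \ref{crit}(1) with $f=u+\theta^\gamma y/2$ gives
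\[
I\,\bP(\zeta(z)=\infty)\le u(z)+\theta^\gamma y/2.
\]
If $I=\infty$, this forces $\zeta(z)<\infty$ a.s. If $I<\infty$, it is the upper bound in \eqref{bounds}. In that case $f=2I-u$ is nonnegative with $Af\le0$, and Proposition \ref{crit}(1) gives
\[
2I\,\bP(\zeta(z)<\infty)+I\,\bP(\zeta(z)=\infty)\le2I-u(z).
\]
This rearranges to the lower bound. \epf

To see that distant points can also be swallowed, we steer them towards the origin.

\begin{Lemma}\label{steer}
Let $\kappa>0$, $z\in\cH\setminus\{0\}$ and $\delta>0$. Then there is a $T>0$ such that $\bP(T<\zeta(z),\,|h_T(z)|<\delta)>0$.
\end{Lemma}

\pf We first find a continuous driving function $\omega$, with $\omega(0)=0$, under which the solution of \eqref{sde} tends to $0$. If $x=0$, take $\omega\equiv0$, so that $h_t=i\sqrt{y^2-4t}$. If $x\ne0$, let $\xi(t)=xe^{-t}$, and let $\eta$ solve $\eta'=-2\eta/(\xi^2+\eta^2)$ with $\eta(0)=y$. Then $\xi+i\eta$ never vanishes, and it solves \eqref{sde} with driving function
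\[
\omega(t)=x-\xi(t)+\int_0^t\frac{2\xi(s)}{\xi(s)^2+\eta(s)^2}\,ds.
\]
It tends to $0$ because $\eta\ge0$ and $\eta'\le-2\eta/|z|^2$.

In either case choose a time $T>0$, before the swallowing time for $\omega$, at which this solution has modulus less than $\delta$. By continuity of the flow it suffices to know that $\bP(\sup_{t\le T}|U_t-\omega(t)|<\va)>0$ for every $\va>0$. This follows by independence from two standard facts: Wiener measure charges every uniform neighbourhood of a continuous path started at $0$, and $\bP(\sup_{t\le T}|S_t|<\va)>0$ for all $T,\va>0$ (see \cite[Chapter VIII]{Ber}). \epf

\subsection{The boundary value $\kappa=0$}

At $\kappa=0$ the ellipses of Section 3.1 degenerate. We smooth $\ln|x|$ with the semigroup of $U$ instead, and run it for the time $y^2/4$ that the noiseless flow needs to swallow $iy$. With this choice, the vertical drift cancels the fraction $y^2/|z|^2$ of the jump term.

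\begin{proposition}\label{zero}
If $\kappa=0$ and $\theta>0$, then $\zeta(z)=\infty$ a.s.\ for all $z\in\cH\setminus\{0\}$.
\end{proposition}

\pf For $x\in\bR$ and $s>0$ define the smooth functions
\[
M(x,s)=\int_0^\infty\big(e^{-\la}-e^{-s\la^\alpha}\cos\la x\big)\frac{d\la}\la,\qquad
J(x,s)=\int_0^\infty\la^{\alpha-1}e^{-s\la^\alpha}\cos\la x\,d\la.
\]
Both are even in $x$, and $\partial_sM=J=\Delta_x^{\alpha/2}M$ by \eqref{fourier}. We show in three steps that $N(z)=M(x,\theta y^2/4)$ satisfies the assumptions of Proposition \ref{crit}(2).\medskip

\noindent\emph{1. We rotate the contour.} Let $x>0$. Write both integrals as real parts, with $e^{i\la x}$ in place of $\cos\la x$. Since $\alpha\pi/4<\pi/2$, Cauchy's theorem moves them to the ray $\arg\la=\pi/4$. On this ray $|e^{i\la x-s\la^\alpha}|\le e^{-|\la|x/\sqrt2}$ for all $s\ge0$. By dominated convergence, $M$ extends continuously to $\{s\ge0\}\setminus\{(0,0)\}$. Moreover,
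\begin{equation}\label{Jbound}
|J(x,s)|\le\int_0^\infty t^{\alpha-1}e^{-t|x|/\sqrt2}\,dt\le2\Gamma(\alpha)|x|^{-\alpha},\qquad x\ne0.
\end{equation}

\noindent\emph{2. We use scaling.} Substituting for $\la$ shows that $M(ax,a^\alpha s)=M(x,s)+\ln a$ for $a>0$. As $M$ is continuous on the compact set $\{|x|+s^{1/\alpha}=1,\ s\ge0\}$, the difference $M(x,s)-\ln(|x|+s^{1/\alpha})$ is bounded. Hence $N$ is finite and continuous on $\cH\setminus\{0\}$, tends to $-\infty$ at $0$, and grows logarithmically. Differentiating the scaling relation at $a=1$ gives
\[
D:=x\,\partial_xM=1-\alpha sJ.
\]
Here $D\ge0$, since $\alpha s|J|\le\int_0^\infty\alpha s\la^{\alpha-1}e^{-s\la^\alpha}d\la=1$.\medskip

\noindent\emph{3. We bound $AN$.} With $s=\theta y^2/4$ we have $y\,\partial_yN=\theta y^2J/2$, and so
\begin{equation}\label{heat}
AN=\frac{2D-\theta y^2J}{|z|^2}+\theta J=\frac{2D+\theta x^2J}{|z|^2}.
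\end{equation}
Where $J\ge0$, this is nonnegative. Where $J<0$, we have $x\ne0$ and $D>1$, so \eqref{Jbound} and $|z|\ge|x|$ give
\[
AN\ge\min\big\{0,\ 2|x|^{-2}-2\theta\Gamma(\alpha)|x|^{-\alpha}\big\}.
\]
This is bounded below because $\alpha<2$. \epf

\subsection{Proof of Theorem \ref{thm1}}

Part (i) consists of Propositions \ref{sub} and \ref{zero}, and part (ii) is contained in Theorem \ref{thm2}. In case (iii), the lower bound in \eqref{bounds} is positive, so $\bP(\zeta(z)<\infty)<1$. The upper bound tends to $0$ as $z\to0$, which is the asserted limit. In particular, there is a $\delta>0$ such that $\bP(\zeta(w)<\infty)\ge1/2$ for all $w\in\cH$ with $0<|w|<\delta$. Lemma \ref{steer} and the Markov property at time $T$ now give $\bP(\zeta(z)<\infty)>0$ for every $z$. \qed

\section{The area of the cluster}

\noindent{\bf Proof of Corollary \ref{cor}}\ \ Replace $2/h$ in \eqref{sde} by a globally Lipschitz function that agrees with it for $|h|\ge1/n$. By Picard iteration, the resulting solutions are jointly measurable in $z$ and the sample point. Letting $n\to\infty$ shows that $\zeta$ is jointly measurable too. Parts (i) and (ii) therefore follow from Theorem \ref{thm1} and Fubini's theorem.

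In case (iii) we have $\gamma<1$, so $\phi(\la)\le C(\la^{-\alpha}\wedge\la^{4/\kappa-2})$. By \eqref{bounds},
\begin{align*}
\bP(z\notin K)&\le Cy+C\int_0^\infty(2\wedge\la|z|)\la^{4/\kappa-2}\,d\la\le C|z|^{1-4/\kappa},&&|z|\le1,\\
\bP(z\in K)&\le\frac1I\int_0^\infty e^{-\la y}\phi(\la)\,d\la\le Cy^{\alpha-1},&&y>0.
\end{align*}
Integrating over $H_R$ gives
\[
\bE\,\frac{m(H_R\setminus K)}{m(H_R)}\le CR^{1-4/\kappa}\quad(R\le1),\qquad
\bE\,\frac{m(H_R\cap K)}{m(H_R)}\le CR^{\alpha-1}.
\]
These bounds are summable along $R=2^{-n}$ and $R=2^n$ respectively, so the two ratios tend to $0$ a.s.\ along these sequences. At any other radius, each ratio is at most four times its value at the next larger power of $2$. This proves (iii). \qed

\end{document}
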